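\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathcal{T}}
\numberwithin{equation}{section}

\begin{document}
\title{Uniform Plancherel-Rotach asymptotics for arbitrary products of complex Gaussian and truncated unitary random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract} We prove formulae of Plancherel-Rotach type for the average characteristic polynomial of \(Z^*Z\), where \(Z\) is any product of independent complex Gaussian and truncated Haar unitary matrices. All error constants are absolute, so the number, the types and the dimensions of the factors may depend on the degree \(n\) in any way. Under a covering condition on the dimensions, the error is \(O(1/D)\), where \(D\) counts the zeros between the given point and the nearer edge, and this order is optimal. When the number of factors is comparable to \(D\) or larger, the usual trigonometric factor has to be replaced by a theta function. Under the same condition we locate the individual zeros and show that their distribution is within \(C/n\) of a free multiplicative convolution.

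\section{Introduction}

Products of Ginibre and truncated unitary matrices are among the few matrix products whose singular values admit exact formulae (see, e.g., \cite{KKS}, \cite{KZ}). Let \(n,r\in\mathbb{N}\), \(\nu_0=0\), \(\nu_1,\ldots,\nu_r\in\mathbb{N}_0\), and consider
\[Z_r=X_rX_{r-1}\cdots X_1\]
with independent factors \(X_j\) of size \((n+\nu_j)\times(n+\nu_{j-1})\). For \(j\) in a set \(\TT\subset\{1,\ldots,r\}\), the factor \(X_j\) is a block of a Haar unitary matrix of order \(l_j\), and we put \(b_j=l_j-n\geq\nu_j\). The other factors have independent standard complex Gaussian entries, and for them we put \(b_j=\infty\). Distinct \(k\times k\) minors of a factor are uncorrelated, with mean square modulus \(\binom{l_j}{k}^{-1}\) or \(k!\), respectively. So the Cauchy-Binet formula gives for \(P_n(x)=\mathbb{E}\det(x-Z_r^*Z_r)\)
\begin{equation}\label{P}
P_n(x)=\sum_{k=0}^n(-1)^{n-k}T_k,\qquad T_k=\binom nk\frac{\psi(k)}{\psi(n)}x^k,\qquad
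\psi(t)=\frac{\prod_{j\in\TT}\Gamma(t+b_j+1)}{\prod_{j=1}^r\Gamma(t+\nu_j+1)}.
\end{equation}
This is a hypergeometric polynomial of type \({}_{|\TT|+1}F_r\), and for \(r=1\) it is a Laguerre or Jacobi polynomial.

Its oscillatory behavior was determined by Neuschel \cite{N} for \(\TT=\emptyset\), and by Neuschel and Stivigny \cite{NS} for one truncated factor. In both papers \(r\) and the \(\nu_j\) are fixed, as is \(l_1-2n\) in \cite{NS}, and the error is \(o(1)\) at a fixed interior point of the rescaled interval of zeros. Limiting distributions have been found for much larger classes, see \cite{GNS}, \cite{MMP}, \cite{JKM}. For Gaussian factors, the zeros with \(n\) fixed and \(r\to\infty\) are studied in \cite{AGN}. The correlation kernels have been analyzed by steepest descent for fixed \(r\) in \cite{LWZ}, and for growing \(r\) in \cite{ABK}, \cite{LWW}, \cite{GL}, where theta functions appear in the critical regime. For related families of polynomials, Kalmykov, Lysov and Shukla \cite{KLS} obtain strong asymptotics of Jacobi-Pi\~neiro polynomials with two weights. Campbell and Jalowy \cite{CJ} combine saddle points with free probability to find the local structure of the zeros of Appell polynomials of Laguerre-P\'olya functions. We are not aware of a Plancherel-Rotach formula for the general polynomial \eqref{P}, or of one that is uniform in \(r\) and in the dimensions.

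To state our formulae, let \(\rho\) be the free multiplicative convolution (see \cite{NiSp}) of the Marchenko-Pastur and free Jacobi laws belonging to the factors. Its \(S\)-transform is \(\prod_{j\in\TT}(nz+n+b_j)/\prod_{j=1}^r(nz+n+\nu_j)\). Equivalently,
\begin{equation}\label{R}
w(z)=n\int\frac{z\,d\rho(s)}{z-s}\quad\text{satisfies}\quad R(w(z))=z,\qquad
R(t)=\frac{t}{t-n}\,\frac{\prod_{j=1}^r(t+\nu_j)}{\prod_{j\in\TT}(t+b_j)}.
\end{equation}
For \(x>0\) we write \(w=u+iy=w(x-i0)\), so that \(y/(\pi nx)\) is the density of \(\rho\). Wherever \(w\) is finite and \(y>0\), we define
\begin{gather*}
\Theta=\pi n\,\rho((x,\infty)),\qquad B=\frac{wR'(w)}{R(w)},\qquad \Lambda=\frac{y^2|B|}{|w|},\\
\Phi=\Theta+\arg(w-n)+\tfrac12\arg B-\tfrac12\arg w,\\
A=2\gamma(n)\frac{\prod_{j=1}^r\gamma(n+\nu_j)}{\prod_{j\in\TT}\gamma(n+b_j)}\,\frac{1}{|w-n|}\left(\frac{|w|}{x|B|}\right)^{1/2}\exp\left\{n\int\log|x-s|\,d\rho(s)\right\},
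\end{gather*}
where \(\gamma(z)=\Gamma(z+1)(e/z)^z/\sqrt{2\pi}\). Put \(d=\min\{u,n-u\}\), and call \(x\) \emph{flat} if \(100y\leq d\). We set \(\Delta=d\) at flat points and \(\Delta=\Lambda\) at all other points.

The paper is organized as follows. In Section 2 we prove, for every product and with absolute constants (Theorem \ref{PRA}), that
\[P_n(x)=A\left\{\sin\Phi+O(1/\Lambda)\right\}\]
when \(\Lambda\) is large. When \(\Delta\) is large and \(y\geq1\), we obtain more precisely
\[P_n(x)=Ae^{\pi/(24y)}\left\{\sum_{m=0}^\infty(-1)^me^{-2\pi m(m+1)y}\sin(2m+1)\Phi+O(1/\Delta)\right\},\]
and there is a companion formula for \(y\leq1\). The errors take a simple form under the covering condition
\begin{equation}\label{cover}
[\nu,\nu+n]\subset\bigcup_{j=1}^r[\nu_j,b_j],\qquad \nu=\min_{1\leq j\leq r}\nu_j .
\end{equation}
It holds if \(l_j\geq2n+\nu_j\) for all \(j\in\TT\), and also if the minimum \(\nu\) is attained at a Gaussian factor. In particular it holds in \cite{N} and \cite{NS}. Under \eqref{cover} the two errors are \(O(r/D)\) and \(O(1/D)\), where
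\[D=n\min\{\rho([0,x]),\rho((x,\infty))\}.\]
In Section 3 we deduce, again under \eqref{cover}, that the \(j\)-th largest zero satisfies \(\Phi=\pi j+O(1/\min\{j,n+1-j\})\). It follows that the zero distribution is within \(C/n\) of \(\rho\). We also show that these orders cannot be improved.

Instead of the \(r\)-fold integrals of \cite{N} and \cite{NS} we use a single contour integral of the kind found in \cite{KZ}. The new ingredient is Theorem \ref{LP}, a saddle point estimate with an absolute constant for the whole Laguerre-P\'olya class. It needs no explicit parameterization of the saddle point or of the contour.

\section{Plancherel-Rotach formulae for arbitrary products}

Throughout, \(c\), \(C\) and the constants implied by \(O\) and \(\asymp\) are positive and absolute, and ``large'' means larger than an absolute constant. Logarithms, roots and arguments are principal unless stated otherwise, and \(\HH\) is the upper half-plane. For use in Section 3 we allow real \(\nu_j\geq0\) with \(b_j-\nu_j\in\mathbb{N}_0\cup\{\infty\}\), taking \eqref{P} and \eqref{R} as definitions.

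We begin with auxiliary results. The first is the theorem of Gehring and Hayman \cite{GH}, see also \cite[Theorem 4.20]{Pom}.

\begin{theorem}\label{GH}
Let \(\Psi\) be univalent in \(\HH\), let \(\Gamma\) be a curve in \(\HH\), and let \(\Gamma_0\) be the hyperbolic geodesic with the same endpoints. Then \(\int_{\Gamma_0}|\Psi'||dt|\leq C\int_\Gamma|\Psi'||dt|\).
\end{theorem}

The next lemma is an elementary relative of the factorization of generalized Nevanlinna functions \cite{DLLS} and of Robertson's functions starlike in one direction \cite{Rob}.

\begin{lemma}\label{Fact}
Let \(\mu_-\) be a finite positive measure on \([\alpha,\beta]\) that charges \((\alpha,\beta)\). Let \(\mu_+\) be a positive measure on \(\RR\setminus(\alpha,\beta)\) with \(\int(1+s^2)^{-1}d\mu_+<\infty\). Suppose that
\[g(t)=g_0+\int\left(\frac1{t-s}+\frac{s}{1+s^2}\right)d(\mu_+-\mu_-)(s),\qquad g_0\in\RR,\]
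vanishes at \(t_0=u+iy\in\HH\). Put \(p(t)=(t-\alpha)(\beta-t)\) and \(q(t)=(t-t_0)(t-\bar t_0)\). Then \(g=qN/p\), where \(N\) maps \(\HH\) holomorphically into \(\HH\). In particular, \(t_0\) is the only zero of \(g\) in \(\HH\), and \(-p(t_0)g'(t_0)=2yN(t_0)/i\) has positive real part. Moreover,
\begin{align}
\label{Nlow}|N(t)|&\geq|N(t_0)|\,\frac{y\Im t}{|t-\bar t_0|^2},&&t\in\HH,\\
\label{local}g(t)&=g'(t_0)(t-t_0)\left(1+O(|t-t_0|/y)\right),&&|t-t_0|\leq y/2.
\end{align}
\end{lemma}

\begin{proof}
Let \(d\sigma=|s-t_0|^{-2}d(\mu_+-\mu_-)\). Since \(g(t_0)=g(\bar t_0)=0\), the first and second divided differences give \(\int d\sigma=0\) and \(g(t)/q(t)=\int(t-s)^{-1}d\sigma(s)\). From \(p(t)/(t-s)=p(s)/(t-s)+\alpha+\beta-t-s\) we obtain for \(N=pg/q\)
\[\Im N(t)=-\Im t\int\frac{p(s)\,d\sigma(s)}{|t-s|^2}>0,\]
because \(p\,d\sigma\) is a nonzero negative measure. The Schwarz-Pick lemma yields \(|N'/N|\leq1/\Im t\). This implies \eqref{Nlow}, as the hyperbolic distance from \(t_0\) to \(t\) is at most \(\log(|t-\bar t_0|^2/(y\Im t))\). It also bounds the logarithmic derivative of \((t-\bar t_0)N/p\) by \(4/\Im t\), which gives \eqref{local}.
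\end{proof}

\begin{theorem}\label{LP}
Let \(\alpha<0\) and \(\beta>n\). Let \(\psi\) be any locally uniform limit of real polynomials with only real zeros, and assume that \(\psi\) has no zero in \([\alpha,\beta]\). For \(x>0\) put
\[Q=\sum_{k=0}^n(-1)^{n-k}\binom nk\psi(k)x^k,\qquad e^{F(t)}=\frac{n!\,\psi(t)x^t}{t(t-1)\cdots(t-n)},\quad t\in\HH .\]
If \(F'(t_0)=0\) at \(t_0=u+iy\in\HH\) and \(\lambda=y^2|F''(t_0)|\) is large, then
\[\left|Q+\sqrt{2/\pi}\,\Im W\right|\leq\frac{C|W|}{\lambda},\qquad W=\frac{e^{F(t_0)}}{\sqrt{-F''(t_0)}}.\]
Here \(\sqrt{-F''(t_0)}\) means \(\sqrt{-p(t_0)F''(t_0)}/\sqrt{p(t_0)}\), with \(p\) as in Lemma \ref{Fact}.
\end{theorem}

\begin{proof}
By Hurwitz's theorem, the approximating polynomials eventually have no zero in \([\alpha,\beta]\), and they have saddle points converging to \(t_0\). As the constants are absolute, we may assume that \(\psi\) is a polynomial. Lemma \ref{Fact} applies to \(F'\), with the counting measures of the zeros and the poles of \(e^F\). Thus \(F'=qN/p\) and \(\lambda=2y^3|N(t_0)|/|p(t_0)|\).

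\emph{Step 1: the path.} Define the path of steepest descent by
\[F(t(v))=F(t_0)-v^2,\qquad t(0)=t_0,\qquad t'(0)=\sqrt2/\sqrt{-F''(t_0)},\]
on the maximal real interval on which \(t(v)\in\HH\). By \eqref{local} and the inverse function theorem, \(t(v)\) is holomorphic for \(|v|\leq c\sqrt\lambda\), and \(|t(v)-t_0|\leq y/2\) there.

Since \(F'\) has no other zero, both halves of the path leave every compact subset of \(\HH\). The cluster set of either half is connected, and the nonconstant meromorphic function \(e^F\) is constant on its finite part. So each half converges to a real point or to \(\infty\).

\emph{Step 2: growth.} Let \(\Gamma\) be a subarc of one half that crosses the annulus \(\tau\leq|t-t_0|\leq2\tau\) and stays within it, where \(\tau\geq y\). On \(\Gamma\) we have \(|q|\geq\tau^2\) and \(|p|\leq9|p(t_0)|\tau^2/y^2\). A primitive of \(N\) is univalent, since its difference quotients are averages of \(N\) and hence lie in \(\HH\).

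The geodesic joining the endpoints of \(\Gamma\) has Euclidean length between \(\tau\) and \(5\tau\). On its middle third we have \(\Im t\geq2\tau/(3\pi)\) and \(|t-\bar t_0|\leq8\tau\), so \(|N|\geq c|N(t_0)|y/\tau\) by \eqref{Nlow}. Theorem \ref{GH} now gives
\[\int_\Gamma|F'||dt|\geq\frac{y^2}{9|p(t_0)|}\int_\Gamma|N||dt|\geq\frac{c\,y^3|N(t_0)|}{|p(t_0)|}=\frac{c\lambda}{2}.\]
The left-hand side is the increase of \(v^2\) along \(\Gamma\). Taking \(\tau=y,2y,4y,\ldots\), we conclude that
\begin{equation}\label{growth}
|t(v)-t_0|\leq2y\exp(Cv^2/\lambda).
\end{equation}

\emph{Step 3: the endpoints.} Consider the imaginary part of a primitive of \(q/p\),
\[V(t)=-\Im t+\frac{q(\alpha)}{\beta-\alpha}\arg(t-\alpha)+\frac{q(\beta)}{\beta-\alpha}\,|\arg(\beta-t)|.\]
Along the path, \(dV=2v\Im(-1/N)\,dv\). Hence \(V(t(v))>V(t_0)\) for \(v\neq0\), and in particular \(\Im t(v)\) is bounded.

Let \(\xi\) be the point of \([\alpha,\beta]\) nearest to \(t_0\), and let \(L\) be the ray from \(\xi\) through \(t_0\). The derivative of \(V\) along \(L\) equals
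\begin{align*}
&(y^2-(\Im t)^2)\Re\frac1{p(t)}&&\text{if }\alpha\leq u\leq\beta,\\
&\frac{\Im t}{|t-\alpha|}\left(\frac{|\beta-t_0|^2}{|\beta-t|^2}-1\right)&&\text{if }u<\alpha,
\end{align*}
and the case \(u>\beta\) is symmetric. In the first case \(\Re p>0\) on \(L\), and in the second \(|\beta-t|\) increases along \(L\). So \(V\) increases strictly from \(\xi\) to \(t_0\) and decreases afterwards. Therefore the path meets \(L\) only at \(t_0\).

The angle of inclination of \(L\) exceeds \(\frac12\arg p(t_0)\) by an amount in \((\pi/4,3\pi/4)\), while \(|\arg t'(0)-\frac12\arg p(t_0)|<\pi/4\). So the half with \(v>0\) lies to the right of \(L\), and the other half lies to the left.

The limit of \(V\) at \(\xi\) along \(L\) is nonnegative and less than \(V(t_0)\), and \(V=0\) on \((\alpha,\beta)\). Thus the path cannot end in \((\alpha,\beta)\). If \(\xi\in\{\alpha,\beta\}\), the formula for \(V\) shows that it cannot approach \(\xi\) within the angle between \(L\) and \((\alpha,\beta)\) either. Consequently the left half ends in \((-\infty,\alpha]\), or tends to \(-\infty\) at bounded height. Likewise the right half ends in \([\beta,\infty)\), or tends to \(+\infty\) at bounded height.

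\emph{Step 4: the integral.} The number \(Q\) is the sum of the residues of \(e^F\). By symmetry, \(Q=-\pi^{-1}\Im\int e^Fdt\) along any path in \(\HH\) from \((-\infty,\alpha]\) to \([\beta,\infty)\). We may use the path \(t(v)\). Indeed, at an infinite end \(|v|\to\infty\) by \eqref{growth}. Since \(e^F\) is \(x^t\) times a rational function, the integral over the vertical segment from \(t(v)\) to \(\RR\) then tends to zero.

Continue \(t(v)\) as a constant beyond a finite end. For large \(\lambda\), \eqref{growth} permits an integration by parts:
\[\int e^Fdt=e^{F(t_0)}\int_0^\infty2ve^{-v^2}\left(t(v)-t(-v)\right)dv.\]
For \(v\leq c\sqrt\lambda/2\), Cauchy's estimates give \(t(v)-t(-v)=2t'(0)v+O(yv^3\lambda^{-3/2})\). The remaining \(v\) contribute \(O(ye^{-c\lambda})\), by \eqref{growth}. Since \(|t'(0)|=y\sqrt{2/\lambda}\), we obtain \(\int e^Fdt=\sqrt{2\pi}\,W(1+O(1/\lambda))\).
\end{proof}

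We return to the function \(\psi\) in \eqref{P}. It satisfies the hypotheses of Theorem \ref{LP}, with all its zeros in \((-\infty,-1]\). With \(\ell(z)=z\log z-z\), define for \(t\in\HH\)
\[H(t)=t\log x+\ell(t-n)-\ell(t)+\sum_{j\in\TT}\ell(t+b_j)-\sum_{j=1}^r\ell(t+\nu_j).\]
Then \(H'\) has the form required in Lemma \ref{Fact}, with \(\alpha=0\) and any \(\beta\geq n\). Here \(\mu_-\) is Lebesgue measure on \([0,n]\), and \(\mu_+\) is the sum of the Lebesgue measures on the intervals \([-b_j,-\nu_j]\). We also put \(\Omega=n!\,(2\pi)^{(|\TT|-r)/2}/(\psi(n)\sqrt x)\).

\begin{lemma}\label{Phase}
If \(y>0\), then \(H'(w)=0\), \(H''(w)=-B/w\neq0\), \(\Re B\geq0\) and \(\Im H(w)=-\Theta\). With \(\sqrt{-H''(w)}=\sqrt B/\sqrt w\) we have
\begin{equation}\label{APhi}
\sqrt{\frac2\pi}\,\frac{\Omega\,e^{H(w)}}{(w-n)\sqrt{-H''(w)}}=Ae^{-i\Phi}.
\end{equation}
Furthermore,
\begin{equation}\label{omega}
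\omega:=\arg(w-n)-\arg w=y\int\frac{d\mu_-(s)}{|w-s|^2}=y\int\frac{d\mu_+(s)}{|w-s|^2},\qquad\Lambda\leq2\pi y.
\end{equation}
\end{lemma}

\begin{proof}
Write \(H_z\) for \(H\) with \(x\) replaced by \(z\). As \(z\to+\infty\) we have \(0<w(z)-n=O(1/z)\), and \(H_z'(w(z))=0\) by \eqref{R}. Hence \(\frac{d}{dz}H_z(w(z))=w(z)/z\). Comparing values as \(z\to+\infty\), we find
\[H_z(w(z))=n\int\log(z-s)\,d\rho(s)-\ell(n)+\sum_{j\in\TT}\ell(n+b_j)-\sum_{j=1}^r\ell(n+\nu_j).\]
Both identities continue analytically to \(\Im z<0\), where \(w(z)\in\HH\). Letting \(z\to x\) gives \(H'(w)=0\), \(\Im H(w)=-\Theta\) and \eqref{APhi}.

We have \(H''=-R'/R\). Lemma \ref{Fact} gives \(B\neq0\) and \(\Re((\beta-w)B)>0\) for all \(\beta\geq n\), so \(\Re B\geq0\). The equalities in \eqref{omega} express \(\Im H'(w)=0\), and they imply \(\Lambda=y^2|H''(w)|\leq2\omega y\).
\end{proof}

Let \(\mu^*\) be the sum of \(\mu_+\) and Lebesgue measure on \(\RR\setminus[0,n]\). The function \(H\) continues analytically to the strip \(0<\Re t<n\). There \(H(t)-i\pi(t-n)\) is real for real \(t\), and \(H''(t)=-\int(t-s)^{-2}d\mu^*(s)\).

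\begin{lemma}\label{Flat}
Let \(x\) be flat and put \(\kappa=-H''(u)\). For \(|t-u|\leq d/10\) we have
\begin{gather}
\label{kappa}\pi\leq\kappa y\leq\pi(1+y^2/d^2),\qquad|H''(t)+\kappa|\leq\kappa\min\{1/4,\,C|t-u|/d\},\\
\label{higher}H'''(t)=O(\kappa/d),\qquad H^{(4)}(t)=O(\kappa/d^2),\\
\label{flatphase}|\Theta-\pi(n-u)|\leq\pi y^2/d,\qquad\Phi=\pi(n+1-u)+O((y+y^2)/d).
\end{gather}
The ratio \(T_k/T_{k-1}\) decreases with \(k\), and for \(|k-u|\leq d/10\)
\begin{equation}\label{ratio}
\left|\log\frac{T_k}{T_{k-1}}-\int_u^kH''(t)\,dt\right|\leq\frac{\pi y+C}{d}.
\end{equation}
\end{lemma}

\begin{proof}
We have \(H'(t)=\int\left((t-s)^{-1}-(w-s)^{-1}\right)d\mu^*(s)\), and \(|u-s|\geq d\) on the support of \(\mu^*\). The imaginary part at \(t=u\) gives \(\pi=y\int|w-s|^{-2}d\mu^*\). Now \eqref{kappa} and \eqref{higher} follow by comparing integrands with \((u-s)^{-2}\).

The real part gives \(|\Re H'(u+i\eta)|\leq\pi y/d\) for \(0\leq\eta\leq y\). Integrating in \(\eta\) and using \(\Im H(u)=\pi(u-n)\), we obtain the bound for \(\Theta\). The bound for \(\Phi\) follows because
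\[\Phi-\Theta=\arg(w-n)+\tfrac12\arg(-H''(w))=\pi+O(y/d).\]
Finally,
\[\frac{T_k}{T_{k-1}}=x\,\frac{n-k+1}{k}\,\frac{\prod_{j\in\TT}(k+b_j)}{\prod_{j=1}^r(k+\nu_j)}\]
is decreasing. For \(0<k<n\) it equals \(e^{\Re H'(k)}(n-k+1)/(n-k)\), which gives \eqref{ratio}.
\end{proof}

The last auxiliary result compares \(\Delta\) and \(\Lambda\) with \(D\).

\begin{lemma}\label{Cover}
Assume \eqref{cover}. Then \(\rho\) has no atoms, and wherever \(D>0\) we have \(y>0\), \(\Delta\geq cD\) and \(\Lambda\geq cD/r\).
\end{lemma}

\begin{proof}
Assume first that \(y>0\). At a flat point, \eqref{flatphase} gives \(D\leq2d\). Moreover \(1\leq\omega\leq r\arg w\leq ry/u\) by \eqref{omega}, so \eqref{kappa} yields \(\Lambda\geq y\geq u/r\geq D/(2r)\).

At all other points we must show that \(D\leq C\Lambda\). Substitute \(\phi=\arg(w-s)\), so that \(d\phi=y|w-s|^{-2}ds\) and \(ds=y\sin^{-2}\phi\,d\phi\). The interval \([0,n]\) becomes \(I_0=[\phi_0,\phi_1]\), with \(\phi_0=\arg w\) and \(\phi_1=\arg(w-n)\). The interval \([-b_j,-\nu_j]\) becomes an interval \(I_j\subset[0,\phi_0]\). By \eqref{omega}, the measures \(m_-=\mathbf 1_{I_0}d\phi\) and \(m_+=\sum_{j\geq1}\mathbf 1_{I_j}d\phi\) both have mass \(\omega\).

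Let \(h(\phi)=(\phi-\sin\phi\cos\phi)/\sin^2\phi\geq0\), the derivative of \(1-\phi\cot\phi\). It is smooth on \([0,\pi)\), with \(h(0)=0\) and \(h(\phi)+h(\pi-\phi)=\pi/\sin^2\phi\). We have \(\Theta=y\Re H'(w)-\Im H(w)\) and \(y\log|w-s|-\Im\ell(w-s)=y(1-\phi\cot\phi)\). Hence
\begin{gather*}
\Lambda=y\left|\int e^{-2i\phi}d(m_--m_+)\right|,\qquad\Theta=y\int h\,d(m_--m_+),\\
\pi n-\Theta=y\int h(\pi-\phi)\,dm_-+y\int h\,dm_+ .
\end{gather*}
With \(\delta=\arctan(1/100)\), the point \(x\) is flat exactly when \(\phi_0\leq\delta\) and \(\phi_1\geq\pi-\delta\). This leaves three cases.

\emph{Case 1: \(\phi_1<\pi-\delta\).} Write \(\int e^{-2i\phi}d(m_--m_+)\) as the integral of
\[e^{-2i\phi}-e^{-2i\phi'}=-2i\sin(\phi-\phi')e^{-i(\phi+\phi')}\]
against \(\omega^{-1}dm_-(\phi)\,dm_+(\phi')\). Here \(0\leq\phi'\leq\phi\leq\pi-\delta\), and \(\phi+\phi'\) ranges over an interval of length at most \(\pi-\delta\). So the modulus of the integral is at least \(2\sin(\delta/2)\) times the integral of \(\sin(\phi-\phi')\). Since \(h(\phi)-h(\phi')\leq C\sin(\phi-\phi')\), we get \(\Theta\leq C\Lambda\).

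\emph{Case 2: \(\phi_1\geq\pi-\delta\) and \(\delta<\phi_0\leq\pi-2\delta\).} Then \(\pi n-\Theta\leq Cy\) and \(\omega\geq\delta\). The function \(\cos(2\phi-\phi_0-\phi_1)-\cos\omega\) is nonpositive on \([0,\phi_0]\). Integrating it against \(m_--m_+\) gives \(\Lambda\geq y(\sin\omega-\omega\cos\omega)\geq cy\).

\emph{Case 3: \(\varepsilon=\pi-\phi_0<2\delta\).} Let \(I\subset[0,\pi-\varepsilon]\) correspond to \([-\nu-n,-\nu]\), and let \(I'=[\varepsilon-\omega,\varepsilon]\) be the reflection of \(I_0\). By \eqref{cover} we have \(|I|\leq\omega=|I'|\), and the integrals of \(\sin^{-2}\phi\) over \(I\) and \(I'\) both equal \(n/y\).

Suppose that \(I\) contained a point beyond \(\varepsilon\). Then \(I\setminus I'\subset(\varepsilon,\pi-\varepsilon]\), where \(\sin^{-2}\phi\) is smaller than in the interior of \(I'\), and the integral over \(I\) would be the smaller one. Therefore \(I\subset[0,\varepsilon]\). As \(\nu\) is minimal, all \(I_j\) with \(j\geq1\) lie in \([0,\varepsilon]\). Taking imaginary parts, and using \(h(\phi)\leq C\sin2\phi\) on \([0,2\delta]\), we find
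\[\Lambda\geq y\int\sin2(\pi-\phi)\,dm_-+y\int\sin2\phi\,dm_+\geq c(\pi n-\Theta).\]

It remains to discuss \(\rho\). The algebraic function \(w\) is continuous up to the real axis, with values in the Riemann sphere. It can be infinite only at \(x=R(\infty)\), which means that all factors are truncated and \(x=1\). In that case \(\rho\) is carried by \([0,1]\), and \(R(t)=1+(n-\sum_j(b_j-\nu_j))/t+O(t^{-2})\). An atom at \(1\) would thus have mass \(1-\sum_j(b_j-\nu_j)/n\), which is not positive by \eqref{cover}. There is no atom at \(0\), as \(w(0)=n\rho(\{0\})\) is a zero of \(R\).

So \(w\) is finite and continuous on the interval \(\{D>0\}\). The set \(\{y>0\}\) is open and nonempty in this interval. It is also closed there, since \(y\geq\Lambda/(2\pi)\geq cD/r\) on it.
\end{proof}

We can now prove the main result.

\begin{theorem}[Uniform asymptotics of Plancherel-Rotach type]\label{PRA}
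Let \(n\), \(r\), \(\TT\), \(\nu_j\), \(b_j\) be arbitrary, and let \(x>0\) be a point with \(0<y<\infty\).
\begin{enumerate}
\item[(i)] If \(\Lambda\) is large, then \(P_n(x)=A\{\sin\Phi+O(1/\Lambda)\}\).
\item[(ii)] If \(\Delta\) is large and \(y\geq1\), then
\[P_n(x)=Ae^{\pi/(24y)}\left\{\sum_{m=0}^\infty(-1)^me^{-2\pi m(m+1)y}\sin(2m+1)\Phi+O(1/\Delta)\right\}.\]
\item[(iii)] If \(\Delta\) is large and \(y\leq1\), then with \(k=\lfloor u\rfloor\), \(\theta=u-k\) and \(\zeta=e^{-\pi/y}\),
\[P_n(x)=(-1)^{n-k}T_k\left\{\prod_{m=1}^\infty(1-\zeta^m)(1-\zeta^{m-\theta})(1-\zeta^{m-1+\theta})+O(1/\Delta)\right\}.\]
\end{enumerate}
Under \eqref{cover}, these statements hold at every \(x>0\) with \(D/r\) in place of \(\Lambda\) and \(D\) in place of \(\Delta\). All constants are absolute.
\end{theorem}

\begin{proof}
The assertion under \eqref{cover} follows from the others and Lemma \ref{Cover}. Let \(f(t)=e^{F(t-1/2)}/\psi(n)\), with \(F\) as in Theorem \ref{LP}. The residue of \(f\) at \(k+\frac12\) is \((-1)^{n-k}T_k\). We use Stirling's formula in the exact form given by the midpoint rule,
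\[\log\Gamma(z+\tfrac12)=\ell(z)+\tfrac12\log2\pi-\int_0^\infty\frac{K(s)\,ds}{(z+s)^2},\qquad K(s)=\tfrac12\operatorname{dist}(s,\mathbb Z)^2,\]
valid for \(z\notin(-\infty,0]\). It gives, for \(t\in\HH\),
\begin{equation}\label{f1}
f(t)=\frac{\Omega\,e^{H(t)+E(t)}}{t-n-\frac12},\qquad
E(t)=\sum_{j=1}^r\int_{\nu_j}^{b_j}\frac{K(s-\nu_j)\,ds}{(t+s)^2}-\int_0^n\frac{K(s)\,ds}{(t-s)^2}.
\end{equation}

\emph{Proof of (i).} By \eqref{omega}, \(y\geq\Lambda/(2\pi)\) is large, and \(|E(t)|\leq\pi/y\) for \(|t-w|\leq y/2\). So \(G(t)=E(t)-\log(t-n-\frac12)\) satisfies \(G'=O(1/y)\) and \(G''=O(1/y^2)\) for \(|t-w|\leq y/4\). By \eqref{local} for \(H'\) and Rouch\'e's theorem, \((H+G)'\) has a zero \(w_1=w+O(y/\Lambda)\). At this point
\begin{align*}
(H+G)(w_1)&=H(w)-\log(w-n)+O(1/\Lambda),\\
(H+G)''(w_1)&=H''(w)(1+O(1/\Lambda)).
\end{align*}
Apply Theorem \ref{LP} at \(t_0=w_1-\frac12\), with \(\alpha=-\frac12\) and \(\beta\to\infty\). Then \(\lambda\asymp\Lambda\). The root prescribed there is \(\sqrt{-w_1F''(t_0)}/\sqrt{w_1}\), where \(\Re(-w_1F''(t_0))\geq0\). Since also \(\Re B\geq0\), it equals \((1+O(1/\Lambda))\sqrt B/\sqrt w\). Now \eqref{APhi} gives (i).

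\emph{Proof of (ii).} If \(x\) is not flat, then (ii) follows from (i) and \(y\geq\Lambda/(2\pi)\). So let \(x\) be flat with \(d\) large. As in the critical regime of \cite{LWW} and \cite{GL}, we apply the reflection formula, here to \(\Gamma(t-n+\frac12)\). In the strip \(0<\Re t<n\) we obtain
\begin{equation}\label{f2}
f(t)=\frac{\Omega\,e^{H(t)+E^*(t)}}{(t-n-\frac12)(1+e^{2\pi it})},
\end{equation}
where \(E^*\) arises from \(E\) on replacing \(-\int_0^n\) by \(\int_{\RR\setminus[0,n]}\). The function \(K-\frac1{24}\) has a periodic primitive that vanishes at the integers. Integration by parts and Lemma \ref{Flat} therefore give, for \(|t-u|\leq d/10\),
\begin{equation}\label{Estar}
E^*(t)=-\frac{H''(t)}{24}+O\left(\frac\kappa d\right)=\frac{\pi}{24y}+O\left(\frac{1+|t-w|/y}{d}\right).
\end{equation}

Choose integers \(u_\pm\) with \(d/20\leq\pm(u_\pm-u)<d/20+1\). The sum of the residues of \(f\) between \(u_-\) and \(u_+\) is \(-\pi^{-1}\Im\int f\,dt\), taken along the polygon \(u_-,\ u_-+iy,\ u_++iy,\ u_+\). For \(t=u+\xi+i\eta\) in the disc above, with \(0\leq\eta\leq y\), Taylor's formula and \eqref{kappa} give
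\[\Re(H(t)-H(w))\leq-\tfrac38\kappa\xi^2+\tfrac58\kappa(y-\eta)^2.\]
For \(|\xi|\geq d/20\) this is at most \(-cd\).

Put \(M=\Omega e^{H(w)+\pi/(24y)}/(w-n)\). On the vertical sides \(|1+e^{2\pi it}|\geq1\), so they contribute \(O(|M|e^{-cd})\). By \eqref{f2}, the same bound holds for the residues at \(u_\pm\pm\frac12\). The omitted residues alternate in sign, and by \eqref{ratio} and the monotonicity of \(T_k/T_{k-1}\) their moduli decrease away from \(u\). So their sum is \(O(|M|e^{-cd})\) as well.

On the horizontal side \(t=w+\xi\), we expand by means of \eqref{kappa}, \eqref{higher} and \eqref{Estar}:
\[(1+e^{2\pi it})\frac{f(t)}{M}=e^{H''(w)\xi^2/2}\left(1-\frac{\xi}{w-n}+\frac{H'''(w)}6\xi^3\right)+O\left(\frac{e^{-c\xi^2/y}}{d}\right).\]
Indeed, each neglected term is bounded by \(1/d\) or \(y/d^2\), times a fixed power of \(1+\xi^2/y\), times \(Ce^{-3\kappa\xi^2/8}\).

We may extend the integration to \(\xi\in\RR\), with error \(O(e^{-cd})\). The odd terms have integral zero, and \((1+e^{2\pi it})^{-1}=1+O(e^{-2\pi y})\). So they contribute \(O(ye^{-2\pi y}/d)\). Expanding \((1+e^{2\pi it})^{-1}\) as a geometric series in the main term, we arrive at
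\[\int f\,dt=M\frac{\sqrt{2\pi}}{\sqrt{-H''(w)}}\left\{\sum_{m=0}^\infty(-1)^m\exp\left(2\pi imw+\frac{2\pi^2m^2}{H''(w)}\right)+O\left(\frac1d\right)\right\}.\]
By Lemma \ref{Flat}, the number \(1/H''(w)=-y/\pi+O(y^2/d)\) has negative real part, and \(\pi u=\pi(n+1)-\Phi+O(y^2/d)\). Hence the \(m\)-th exponential equals
\[e^{-2im\Phi-2\pi m(m+1)y}+O(m^2y^2e^{-2\pi my}/d).\]
These errors add up to \(O(1/d)\), and \eqref{APhi} gives (ii).

\emph{Proof of (iii).} Since \(\Lambda\leq2\pi\) and \(\Delta\) is large, \(x\) is flat. Put
\[e_m=\frac\pi y\left(\frac{m(m+1)}2-m\theta\right)\geq\frac\pi2|m|(|m|-1),\qquad m\in\mathbb Z.\]
Summing \eqref{ratio} and using \eqref{kappa}, we find for \(|m|\leq d/20\)
\begin{equation}\label{terms}
\frac{T_{k+m}}{T_k}=\exp\left\{-e_m(1+\varepsilon_m)+O(|m|/d)\right\},\qquad|\varepsilon_m|\leq\min\{1/2,\,C|m|/d\}.
\end{equation}
This differs from \(e^{-e_m}\) by \(O(|m|e^{-e_m/4}/d)\). The remaining terms alternate and decrease in modulus, so they contribute \(O(e^{-cd^2})\). Thus
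\[P_n(x)=(-1)^{n-k}T_k\left\{\sum_{m\in\mathbb Z}(-1)^me^{-e_m}+O(1/d)\right\},\]
and Jacobi's triple product identity completes the proof.
\end{proof}

\begin{remark}
In the setting of \cite{NS}, and in its notation, take \(x=n^{r-1}\sigma(\varphi)\). Then \(w=na(\varphi)e^{i\varphi}+O(1)\) and \(\Lambda\) is of order \(n\), with constants that now depend on the fixed data. Expanding \(H(w)\) to first order in \(\nu_j\) and \(b_1-n\) turns (i) into the formula of \cite{NS}, with a locally uniform error \(O(1/n)\) in place of \(o(1)\). (The summand \(\pi/2\) in the phase \(g\) of \cite{NS} should read \(r/2\), as the proof given there shows.)
\end{remark}

\begin{remark}
A purely trigonometric formula cannot hold for all \(r\). Take \(r=n\) square Gaussian factors and \(u\) near \(n/2\). Then \(\kappa=(r+1)/u+1/(n-u)\) is close to \(2\), so \(y\) is close to \(\pi/2\), while \(D\) is close to \(n/2\). The higher harmonics in (ii) therefore persist as \(n\to\infty\).
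\end{remark}

\section{Location and distribution of the zeros}

All zeros of \(P_n\) are positive. Indeed, by Rolle's theorem the operator \(x\frac d{dx}+a\) with \(a>0\) preserves this property. The polynomial \(P_n\) arises from \((x-1)^n\) by such operators, dilations and limits, and \(P_n(0)\neq0\). We order the zeros as \(x_1\geq\cdots\geq x_n\).

\begin{theorem}[Uniform asymptotics of the zeros]\label{Z}
Assume \eqref{cover}. Then \(\Phi\) is strictly decreasing on the interval where \(D\) is large. If \(J=\min\{j,n+1-j\}\) is large, then
\begin{equation}\label{zeros}
\Phi(x_j)=\pi j+O(1/J).
\end{equation}
Moreover, for all values of the parameters,
\begin{equation}\label{kolm}
\sup_{x\in\RR}\left|\frac{\#\{j:x_j>x\}}n-\rho((x,\infty))\right|\leq\frac Cn.
\end{equation}
All constants are absolute.
\end{theorem}

\begin{proof}
Let \(D\) be large. We have \(|\Phi-\Theta|\leq2\pi\), \(dw/d\log x=-1/H''(w)\) and \(d\Theta/d\log x=-y\). Therefore
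\[\left|\frac{d\Phi}{d\Theta}-1\right|\leq\frac1{y|H''(w)|}\left(\frac1{|w-n|}+\left|\frac{H'''(w)}{H''(w)}\right|\right).\]
The right-hand side is \(O(1/\Lambda)\) by \eqref{local}, and at flat points it is \(O(1/d)\) by Lemma \ref{Flat}. Hence it is \(O(1/D)\), which proves the monotonicity.

The series in Theorem \ref{PRA}(ii) has modulus at least \(\frac12|\sin\Phi|\), because \(|\sin(2m+1)\Phi|\leq(2m+1)|\sin\Phi|\). The product in (iii) is at least \(c|\sin\pi u|\), and there \(|\sin\pi u|=|\sin\Phi|+O(1/D)\) by \eqref{flatphase}. Consequently,
\begin{equation}\label{nonzero}
P_n(x)=0\quad\text{implies}\quad|\sin\Phi|\leq C/D.
\end{equation}
For large \(J\), define \(\xi_j\) by \(\Phi(\xi_j)=\pi(j+\frac12)\). Then \(D(\xi_j)=J+O(1)\), so \(P_n(\xi_j)\neq0\). We claim that exactly \(j\) zeros exceed \(\xi_j\). Granting this, we have \(\xi_j<x_j<\xi_{j-1}\), and \eqref{zeros} follows from \eqref{nonzero}. Then \(\Theta(x_j)=\pi j+O(1)\) for all large \(J\), and \eqref{kolm} follows by monotonicity.

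The proof of the claim uses the uniformity in \(r\). Adjoin a Gaussian factor with real parameter \(\nu'\), and measure \(x\) in units of \(n+\nu'\). This adds \(\log((n+\nu')/(t+\nu'))\) to \(H'\). As \(\nu'\) decreases from \(\infty\) to \(0\), the monic polynomial, the measure \(\rho\) and the function \(H'\) vary continuously, starting from the given ones. Condition \eqref{cover} persists.

Since \(w\) is the unique zero of \(H'\) in \(\HH\) and is simple, \(w\) and \(\Phi\) depend continuously on \((x,\nu')\) where \(D\) is large. Hence \(\xi_j\) moves continuously. It never meets a zero, so the number of zeros exceeding it does not change. Repeating this, we may assume that there are \(r'\) Gaussian factors with parameter \(0\), where \(r'\) is as large as we please.

At \(x=\xi_j\) we then have \(\arg w\leq\pi/r'\), by \eqref{omega}. In the notation of the proof of Lemma \ref{Cover},
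\[2\leq\Theta\leq y\int h\,dm_-=\int_0^n(\phi-\sin\phi\cos\phi)\,ds\leq2n\phi_1.\]
So \(y=n/(\cot\phi_0-\cot\phi_1)\to0\) as \(r'\to\infty\), and we are in case (iii) of Theorem \ref{PRA}. By \eqref{flatphase} we have \(k=n-j\) and \(\frac14\leq\theta\leq\frac34\). Then \eqref{terms} shows that \(T_{k\pm1}/T_k\to0\). As the ratios \(T_m/T_{m-1}\) decrease, \(T_k\) eventually exceeds the sum of all other \(T_m\). By Rouch\'e's theorem, \(P_n\) has exactly \(n-j\) zeros of modulus less than \(\xi_j\). This proves the claim.
\end{proof}

\begin{remark}
The order in \eqref{kolm} is optimal, since \(\rho\) has no atoms. To see that \eqref{zeros} is optimal, take one square Gaussian factor. Then \(P_n\) is a Laguerre polynomial, and for \(x=2n(1+\cos\vartheta)\) we have \(\Phi=n(\vartheta-\sin\vartheta)+\vartheta/2+\pi/4\). For fixed \(J\) it is classical that \(4nx_{n+1-J}\to j_{0,J}^2\), where \(j_{0,J}\) is the \(J\)-th positive zero of the Bessel function of order zero. Hence
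\[\lim_{n\to\infty}\left(\Phi(x_{n+1-J})-\pi(n+1-J)\right)=\pi(J-\tfrac14)-j_{0,J},\]
which is asymptotic to \(-1/(8\pi J)\) by McMahon's expansion (see \cite[Sections 10.21 and 18.16]{DLMF}). So the error \(O(1/D)\) in Theorem \ref{PRA}(ii) cannot be replaced by \(o(1/D)\) either.
\end{remark}

\begin{remark}
Two matters are not treated here. First, the formulae give no information within a bounded number of zeros of an edge, where other special functions enter. Second, without \eqref{cover} the measure \(\rho\) may have an atom and gaps in its support. Parts (i)--(iii) of Theorem \ref{PRA} still hold in that case, but we have proved Theorem \ref{Z} only under \eqref{cover}.
\end{remark}

\end{document}
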